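\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Env}{\mathscr{S}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
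\newcommand{\ka}{\kappa}
\newcommand{\rd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Controlled superprocesses and viscosity solutions]{A comparison principle for Hamilton-Jacobi-Bellman equations of controlled superprocesses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a comparison principle for the Hamilton-Jacobi-Bellman equation of a controlled Dawson-Watanabe superprocess on the torus. This is a fully nonlinear second order equation on the space of finite measures, whose noise has infinite rank and a square-root coefficient. Branching is critical and has a constant rate. The drift and the uniformly elliptic diffusion matrix of an individual may depend on its position, on the control, and on the whole population. Sub- and supersolutions are merely semicontinuous and are tested with cylindrical functions only. As a consequence, the Cauchy problem has a unique continuous viscosity solution. The proof places a semigroup envelope of linear superprocesses between subsolutions and supersolutions and does not use the theorem on sums.

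\smallskip
\noindent\emph{Key words:} Superprocess, stochastic optimal control, viscosity solution, comparison principle, semigroup envelope

\smallskip
\noindent\emph{AMS 2020 Subject Classification:} 49L25; 60J68; 35R15; 47H20
\end{abstract}

\maketitle

\section{Introduction}

Think of a large population whose members move, reproduce and die, and of a planner who can influence the motion of each member. If the individuals are numerous and short-lived, the population is described by a Dawson-Watanabe superprocess (cf.\ Dawson \cite{Da} and Perkins \cite{Pe02}). This is a measure-valued process $X$ such that, for smooth $\phi$,
\[
 \la X_t,\phi\ra-\int_0^t\la X_s,L^{X_s,\alpha_s}\phi\ra\rd s
 \quad\text{is a martingale with bracket}\quad
 \gamma\int_0^t\la X_s,\phi^2\ra\rd s.
\]
Here $\gamma>0$ is the branching rate, the action $\alpha_s=\alpha_s(x)$ may vary from place to place, and
\[
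 L^{\mu,\alpha}\phi(x):=b(x,\mu,\alpha)\cdot D\phi(x)+\tfrac12\tr\big(a(x,\mu,\alpha)D^2\phi(x)\big).
\]
In the absence of a control, these are the interacting superprocesses of Perkins \cite{Pe92}. Suppose that every individual earns a running reward $f$ and that the final population is worth $g(X_t)$. Dynamic programming then leads to the equation
\begin{equation}\label{HJB}
 \partial_t u=\BB u+\int\sup_{\alpha\in A}\Big\{L^{\mu,\alpha}u'(t,\mu;\cdot)(x)+f(x,\mu,\alpha)\Big\}\,\mu(\mathrm dx)
\end{equation}
with $u(0,\cdot)=g$. In this equation, $u'$ and $u''$ are the first and second flat derivatives in the measure variable, and
\[
 \BB u(t,\mu):=\frac\gamma2\int u''(t,\mu;x,x)\,\mu(\mathrm dx).
\]

The control of branching diffusions goes back to \"Ust\"unel \cite{Us} and Nisio \cite{Ni85}. For finite populations, Claisse \cite{Cl} characterized the value function as the unique viscosity solution of a system of finite-dimensional equations. The work closest to ours is that of Ocello \cite{Oc}. He obtained controlled superprocesses as scaling limits, derived \eqref{HJB}, proved a verification theorem for classical solutions, and related such solutions to a finite-dimensional equation in the case of exponential rewards. For general rewards, smooth solutions are not available. As far as we know, the uniqueness of viscosity solutions to \eqref{HJB} has remained open, even when only the drift is controlled. The control of superprocesses also appears among the open problems listed by Sritharan \cite[Section 9]{Sr}.

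Comparison principles on spaces of measures are by now well developed for mean field control, see Cosso et al.\ \cite{CGKPR}, Soner and Yan \cite{SY}, and Daudin and Seeger \cite{DS}. Second derivatives in the measure variable are treated by Bayraktar et al.\ \cite{BEZ}, Daudin et al.\ \cite{DJS}, and Cox et al.\ \cite{CKLS}. In these works, the measure is driven by finitely many Brownian motions. Branching, in contrast, produces a space-time white noise multiplied by the square root of the population density. It has infinite rank, and it lacks the Lipschitz continuity on which the Hilbert space theory of Lions \cite{Li} rests. In this paper we prove that comparison nevertheless holds for \eqref{HJB} (Theorem \ref{main}) and that the Cauchy problem is well-posed (Theorem \ref{exist}).

Our method is to put one explicit function between an arbitrary subsolution and an arbitrary supersolution. This function is a semigroup envelope in the sense of Nisio \cite{Ni76}, built by iterating a one-step supremum along partitions of the time interval (cf.\ Nendel and R\"ockner \cite{NR}). In each step, the population is split into types, and each type evolves as a linear superprocess. The main point is that subsolutions lie below the envelope, i.e., that nothing is gained by letting the control oscillate in space and time. In finite dimensions this follows by mollification (cf.\ Krylov \cite{Kr}), but convolution does not commute with $\BB$. We instead couple the controlled population with shadow populations that share its genealogy, as in \cite{Pe92}. Along each line of descent, a shadow follows a frozen moving average of the control. One shadow does not suffice, since the control may oscillate on precisely its time scale. We therefore use many shadows on widely separated scales, and a telescoping identity shows that the oscillation is small on most of them.

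The argument is carried out on the level of test functions. It borrows the perturbed test functions of Evans \cite{Ev}, inf-convolutions (cf.\ Lasry and Lions \cite{LL}), and the averaging of coefficients of Gy\"ongy \cite{Gy}. We also use an entropy penalization, a device that appears in a different form in \cite{DS}.

\medskip

We fix $T>0$ and $\gamma>0$, and write $E:=\R^d/\mathbb Z^d$. For a metric space $Z$, let $\MM(Z)$ be the space of finite Borel measures with the weak topology, and put $|\mu|:=\mu(Z)$ and $\la\mu,\phi\ra:=\int\phi\rd\mu$. We abbreviate $\MM:=\MM(E)$ and denote by $\dd$ the bounded Lipschitz metric on $\MM$. The sets $\MM_R:=\{\mu\in\MM\mid|\mu|\le R\}$ are compact. A measure $\pi$ on a product $E\times Y$ is thought of as a population with marks in $Y$. We write $\bar\pi$ for its marginal on $E$. If $\ka$ is a probability kernel from $E$ to $Y$, then $\mu\otimes\ka$ is the corresponding measure on $E\times Y$, and $\ka\phi(x):=\int\phi(x,y)\,\ka(x,\mathrm dy)$.

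A \emph{test function} is a function of the form
\begin{equation}\label{test}
 \Phi(t,\mu)=G\big(t,\la\mu,\phi(t,\cdot)\ra\big),
\end{equation}
where $G(t,\cdot)\colon\R^n\to\R$ and $\phi(t,\cdot)\colon Z\to\R^n$ are jointly smooth, and $\phi$ is bounded together with its derivatives. In this case,
\[
 \Phi'(t,\mu;z)=DG\cdot\phi(t,z)\quad\text{and}\quad\BB\Phi(t,\mu)=\tfrac\gamma2\tr\big(D^2G\,\la\mu,\phi\otimes\phi\ra\big).
\]

\begin{definition}
An upper semicontinuous function $u\colon[0,T)\times\MM\to\R$ is a \emph{subsolution} of \eqref{HJB} if the following holds. Whenever $\Phi$ is a test function and $u-\Phi$ has a local maximum at $(t,\mu)$ with $t>0$, then $\Phi$ satisfies \eqref{HJB} at $(t,\mu)$ with ``$\le$''. Lower semicontinuous \emph{supersolutions} are defined with local minima and ``$\ge$''. A \emph{viscosity solution} is both a subsolution and a supersolution.
\end{definition}

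Our standing assumptions are the following.
\begin{enumerate}
\item[(A1)] The set $A$ is a compact metric space. The functions $b$, $a$ and $f$ are bounded and continuous on $E\times\MM\times A$, and $a$ is symmetric with $a\ge\lambda I$ for some $\lambda>0$.
\item[(A2)] For every $R>0$, the functions $b$ and $a$ are Lipschitz continuous on $E\times\MM_R$, uniformly in $\alpha\in A$.
\end{enumerate}

Let us comment on this setup. The dimension is arbitrary, no smoothness or convexity of the rewards is required, and the diffusion matrix may depend on both the control and the population. On the other hand, the model in \cite{Oc} also allows the branching rate to depend on the state and on the control. Our coupling needs a common genealogy and does not cover that case, which we leave open.

\begin{remark}\label{basic}\
\begin{enumerate}
\item[a)] Test functions that satisfy one of the inequalities in \eqref{HJB} pointwise also satisfy it in the viscosity sense. Indeed, let $\Phi$ have a local maximum at $\mu$. Then $\Phi'\le0$, with equality on the support of $\mu$, so that $L^{\mu,\alpha}\Phi'\le0$ there. Perturbing $\mu$ to $(1+s\,\xi\cdot\phi)\mu$ gives $\Sigma\,D^2G\,\Sigma\le0$ for $\Sigma:=\la\mu,\phi\otimes\phi\ra$. Hence $\BB\Phi\le0$.
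\item[b)] Let $\phi_1=1,\phi_2,\dots$ be smooth and dense in $C(E)$. Given $(t,\mu)$, put
\[
 \Xi_n(s,\nu):=(s-t)^4+\sum_{i\le n}\la\nu-\mu,\phi_i\ra^4.
\]
The compact sets $U_n:=\{\Xi_n\le1/n\}$ form a neighbourhood base of $(t,\mu)$, and the first and second derivatives of $\Xi_n$ vanish on $\{\Xi_n=0\}$. These functions replace the usual passage to strict extrema. For example, assume that $u$ is a subsolution and that $u-\Phi$ has a local maximum at $(t,\mu)$ only relative to $(0,t]\times\MM$. Let $\varsigma$ be smooth and nondecreasing with $\{\varsigma=0\}=(-\infty,t]$. For large $n$, the maximizers of $u-\Phi-\Xi_n-M\varsigma(s)$ on $U_n$ accumulate in $\{\Xi_n=0\}$ as $M\to\infty$. Since $\varsigma'\ge0$, the subsolution inequality for $\Phi$ holds at some point of $U_n$, and thus at $(t,\mu)$. So one-sided extrema in time are admissible. The same device shows, as in \cite[Lemma 4.2]{CIL}, that the upper semicontinuous envelope of a locally bounded supremum of subsolutions is a subsolution.
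\item[c)] Since $\BB(|\mu|^2)=\gamma|\mu|$, subtracting $\ep\exp(\gamma t)(1+|\mu|^2)$ from a subsolution yields a subsolution. Adding $C(1+|\mu|)+Ct|\mu|$ amounts to replacing $f$ by $f+C$.
\end{enumerate}
\end{remark}

The remaining sections are arranged as follows. Section \ref{sec:env} introduces a model equation and its semigroup envelope. In Section \ref{sec:lift}, we show how to test a function of the population with functions of a marked population. Sections \ref{sec:super} and \ref{sec:sub} compare the envelope with supersolutions (Proposition \ref{super}) and with subsolutions (Proposition \ref{sub}). In Section \ref{sec:main}, we reduce \eqref{HJB} to the model equation and prove the main results. Section \ref{sec:ex} contains two examples.

\section{Linear superprocesses and their envelope}\label{sec:env}

Fix $K\ge2$ and $p_0\in(0,1/K)$, and consider the simplex
\[
 \Delta:=\Big\{p\in\R^K\,\Big|\,p_i\ge p_0\text{ for all }i,\ \sum\nolimits_ip_i=1\Big\}.
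\]
Let $Z=E$ or $Z=E\times\Delta$. Let $(L_s)_{s\in[0,h]}$ be uniformly elliptic operators $b\cdot D+\frac12\tr(aD^2)$ acting on the variable in $E$, with coefficients that are smooth on $[0,h]\times Z$. Denote by $Q_{s,r}$ the transition operators of the corresponding diffusion.

We use the following standard facts, see \cite{Da} and \cite[Chapter II]{Pe02}. There is a Markov process $X$ in $\MM(Z)$, the superprocess with motion $(L_s)$, whose transition operators $P_{s,r}$ are determined by
\[
 P_{s,r}\exp\big(-\la\cdot,\phi\ra\big)=\exp\big(-\la\cdot,v(s,r)\ra\big),\qquad-\partial_sv=L_sv-\tfrac\gamma2v^2,\quad v(r,r)=\phi.
\]
If $\phi$ is smooth and strictly positive, then so is $v$, jointly in all variables. For smooth $\phi$, the process $\la X_s,Q_{s,h}\phi\ra$ is a continuous martingale with bracket $\gamma\int_0^s\la X_r,(Q_{r,h}\phi)^2\ra\rd r$. Hence, if $X_0=\mu$ and $h\le1$, the random variable $Y:=\la X_h,\phi\ra$ satisfies
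\begin{equation}\label{moments}
\begin{gathered}
 \E Y=\la\mu,Q_{0,h}\phi\ra,\qquad\Var Y=\gamma\int_0^h\big\la\mu Q_{0,s},(Q_{s,h}\phi)^2\big\ra\rd s,\\
 \E|Y-\E Y|^4\le Ch^2\|\phi\|_\infty^4(1+|\mu|^2).
\end{gathered}
\end{equation}
The last bound is the Burkholder-Davis-Gundy inequality, and $C$ depends only on $\gamma$. As usual, $C_0$ stands for the continuous functions vanishing at infinity.

\begin{lemma}\label{approx}
Let $g\in C_0(\MM(Z))$ and $\RR\in C_0([0,h]\times\MM(Z))$. Then
\[
 W^*(s,\cdot):=P_{s,h}g+\int_s^hP_{s,r}\RR(r,\cdot)\rd r
\]
belongs to $C_0([0,h]\times\MM(Z))$. For every $\eta>0$, there is a test function $W$, for which $G$ and all its derivatives are bounded, such that
\[
 |W-W^*|\le\eta\quad\text{and}\quad\big|\partial_sW+\BB W+\la\mu,L_sW'\ra+\RR\big|\le\eta\quad\text{on }[0,h]\times\MM(Z).
\]
\end{lemma}

\begin{proof}
By the Stone-Weierstrass theorem, the functions $c(s)\exp(-\la\mu,\phi\ra)$ with $c$ smooth and $\phi$ smooth and strictly positive span a dense subspace of $C_0$. As the $P_{s,r}$ are contractions, we may assume that $g$ and $\RR$ lie in this span. Then $P_{s,h}g$ is a test function that solves the homogeneous equation. The integral term is a finite sum of functions
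\[
 (h-s)\int_0^1c(r)\exp\big(-\la\mu,v(s,r)\ra\big)\rd\vartheta,\qquad r=s+\vartheta(h-s),
\]
and it solves the equation with source $\RR$. The Riemann sums of these integrals are test functions. Since $v$ is smooth and bounded away from zero, they converge uniformly, and so do their images under $\partial_s+\BB+\la\mu,L_s(\cdot)'\ra$. Finally, $G$ is a combination of the functions $\exp(-y_i)$, and only its values for $y_i\ge0$ matter.
\end{proof}

Now fix vectors $b_1,\dots,b_K$ and positive definite matrices $a_1,\dots,a_K$, and put
\[
 L_i:=b_i\cdot D+\tfrac12\tr(a_iD^2),\qquad L^p:=\sum\nolimits_ip_iL_i\quad\text{for }p\in\Delta.
\]
Let $F\colon E\times\MM\times\Delta\to\R$ be bounded, continuous, and concave in $p$. We call
\begin{equation}\label{model}
 \partial_tu=\BB u+\int\max_{p\in\Delta}\big\{L^pu'+F(x,\mu,p)\big\}\,\mu(\mathrm dx)
\end{equation}
a \emph{model equation}. It is a special case of \eqref{HJB}. We say that $F$ is \emph{normalized} if $F\ge0$ and $F$ vanishes for large $|\mu|$.

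Let $F$ be normalized. Let $(P_t)_{t\ge0}$ be the semigroup of the superprocess on $E\times\Delta$ in which an individual at $(x,q)$ keeps its type $q$ and moves according to $L^q$. For $\pi\in\MM(E\times\Delta)$ and $g\in C_0(\MM)$, put $\RR(\pi):=\int F(x,\bar\pi,q)\,\pi(\mathrm dx,\mathrm dq)$ and $\hat g(\pi):=g(\bar\pi)$. We define
\[
 S(t)g:=P_t\hat g+\int_0^tP_s\RR\rd s\qquad\text{and}\qquad\EE_tg(\mu):=\max_{\bar\pi=\mu}S(t)g(\pi).
\]

\begin{lemma}
The operator $\EE_t$ maps $C_0(\MM)$ into itself and preserves nonnegativity.
\end{lemma}

\begin{proof}
By Lemma \ref{approx}, $S(t)g\in C_0(\MM(E\times\Delta))$. Since the map $\pi\mapsto\bar\pi$ is proper, $\EE_tg$ is upper semicontinuous and vanishes at infinity. By Lusin's theorem, every $\pi$ with marginal $\mu$ is a limit of measures $\mu\otimes\ka$ with continuous kernels $\ka$. Thus $\EE_tg$ is the supremum of the continuous functions $\mu\mapsto S(t)g(\mu\otimes\ka)$, and so it is lower semicontinuous. The last claim holds because $\RR\ge0$.
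\end{proof}

The \emph{envelope} of the model equation is the pointwise supremum
\[
 \Env(t)g:=\sup_{n\in\N}(\EE_{t/n})^ng\qquad\text{for }g\in C_0(\MM).
\]

\section{Testing with marked populations}\label{sec:lift}

Let $Z=E\times\R^\ell\times P$, where $P$ is a finite, possibly empty, product of copies of $\Delta$. We write $z=(x,e,m)$ and consider only measures $\pi\in\MM(Z)$ with $\la\pi,|e|^2\ra<\infty$. A \emph{marked test function} is a function
\[
 \Psi(t,\pi)=\Phi(t,\pi)+c(t)\la\pi,|e|^2\ra,
\]
where $\Phi$ is a test function on $\MM(Z)$ and $c$ is smooth and strictly positive. We have $\Psi'=\Phi'+c|e|^2$ and $\BB\Psi=\BB\Phi$. For $0\le t_0<t_1<T$ and $R>0$, the \emph{parabolic boundary} of the cylinder $[t_0,t_1]\times\{|\pi|\le R\}$ is the set on which $t=t_0$ or $|\pi|=R$.

\begin{lemma}\label{lift}
Let $v\colon[t_0,t_1]\times\MM_R\to\R$ be upper semicontinuous and $\Psi$ a marked test function. Assume that $v(t,\bar\pi)\le\Psi(t,\pi)$ holds on the parabolic boundary but not on the whole cylinder. Then there is a constant $C$ with the following property. For every small $\de>0$, there are $t\in(t_0,t_1]$, a measure $\pi=\mu\otimes\ka$ with $|\mu|<R$ and $\la\pi,|e|^2\ra\le C$, and a test function $\tilde\Psi$ on $\MM$ such that:
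\begin{enumerate}
\item[(i)] $v-\tilde\Psi$ attains its maximum over $[t_0,t_1]\times\MM_R$ at $(t,\mu)$.
\item[(ii)] With $\psi:=\Psi'(t,\pi;\cdot)+\frac\de2|e|^2$, the measure $\ka(x,\cdot)$ has a Lebesgue density proportional to $\exp(-\psi(x,\cdot)/\de)$. Up to an additive constant, $\tilde\Psi'(t,\mu;x)$ equals
\[
 \psi_\de(x):=-\de\log\iint\exp\big(-\psi(x,e,m)/\de\big)\rd e\rd m.
\]
\item[(iii)] $\partial_t\tilde\Psi(t,\mu)=\partial_t\Psi(t,\pi)$ and $\BB\tilde\Psi(t,\mu)\le\BB\Psi(t,\pi)+C\de$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varpi$ be the product of the standard Gaussian measure on $\R^\ell$ and the uniform distribution on $P$. Let $\Ent(\pi)\ge0$ be the relative entropy of $\pi$ with respect to $\bar\pi\otimes\varpi$. The function
\begin{equation}\label{pen}
 v(t,\bar\pi)-\Psi(t,\pi)-\de\Ent(\pi)
\end{equation}
is upper semicontinuous on the cylinder. Its superlevel sets are compact, because $\la\pi,|e|^2\ra$ is bounded on them. Perturbing the marks by a small independent noise makes the entropy finite, keeps $\bar\pi$ fixed, and changes $\Psi$ arbitrarily little. Hence, for small $\de$, \eqref{pen} has a positive maximum at some $(t,\pi)$. Positivity implies that $t>t_0$, that $\mu:=\bar\pi$ satisfies $|\mu|<R$, and that $\la\pi,|e|^2\ra\le C$.

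Among the measures with marginal $\mu$, the measure $\pi$ minimizes $\Psi(t,\cdot)+\de\Ent$. Differentiating $\Psi$ along segments and using the convexity of $\Ent$, we see that it also minimizes $\la\cdot,\Psi'(t,\pi;\cdot)\ra+\de\Ent$. By the Gibbs variational principle, $\pi=\mu\otimes\ka$ with $\ka$ as in (ii). We keep $\ka$ fixed and define
\[
 \tilde\Psi(s,\nu):=\Psi(s,\nu\otimes\ka)+\de\Ent(\nu\otimes\ka).
\]
The last term is linear in $\nu$, and $\ka$ depends smoothly on $x$. Therefore $\tilde\Psi$ is a test function. Properties (i), (ii) and the first part of (iii) follow directly.

Write $\Phi$ as in \eqref{test} and let $\Gamma:=\la\pi,(\phi-\ka\phi)\otimes(\phi-\ka\phi)\ra$. Then
\[
 \BB\Psi(t,\pi)-\BB\tilde\Psi(t,\mu)=\tfrac\gamma2\tr(D^2G\,\Gamma).
\]
For $\xi\in\R^n$ and small $|s|$, the measure $\pi_s:=(1+s\,\xi\cdot(\phi-\ka\phi))\pi$ has marginal $\mu$, and $\la\pi_s,\phi\ra=\la\pi,\phi\ra+s\Gamma\xi$. The second derivative of $\Ent(\pi_s)$ at $s=0$ is $\xi\cdot\Gamma\xi$. Minimality thus gives $\Gamma\,D^2G\,\Gamma+\de\Gamma\ge0$. It follows that $\Gamma^{1/2}D^2G\,\Gamma^{1/2}\ge-\de I$, and so $\tr(D^2G\,\Gamma)\ge-n\de$.
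\end{proof}

In the situation of Lemma \ref{lift}, we write $\E_x$ and $\Var_x$ for the mean and the variance under $\ka(x,\cdot)$.

\begin{lemma}\label{ident}
Let $\xi\in\R^d$, let $\zeta\colon P\to\R^\ell$ be bounded and measurable, and put $\partial:=\xi\cdot D_x+\zeta(m)\cdot D_e$. Then
\begin{equation}\label{id1}
 \xi\cdot D\psi_\de(x)=\E_x[\partial\psi],\qquad\xi\cdot D^2\psi_\de(x)\,\xi=\E_x[\partial^2\psi]-\tfrac1\de\Var_x(\partial\psi).
\end{equation}
Moreover, $\E_x|D_e\psi|^2=\de\,\E_x[\tr D_e^2\psi]$. If $m_j\in\Delta$ is one of the components of $m$ and $p\in\Delta$, then
\begin{equation}\label{id2}
 \E_x\big[(p-m_j)\cdot D_{m_j}\psi\big]\ge-K\de.
\end{equation}
\end{lemma}

\begin{proof}
The substitution $e\mapsto e+s\zeta(m)$ preserves the Lebesgue measure. Hence
\[
 \psi_\de(x+s\xi)=-\de\log\iint\exp\big(-\psi(x+s\xi,e+s\zeta(m),m)/\de\big)\rd e\rd m,
\]
and \eqref{id1} follows by differentiating twice in $s$. The other two claims follow by integration by parts. In \eqref{id2}, the vector field $p-m_j$ has divergence $1-K$ on $\Delta$. It does not point outwards on the boundary, so the boundary term is nonnegative.
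\end{proof}

\section{Supersolutions dominate the envelope}\label{sec:super}

The supersolutions that arise in Section \ref{sec:main} are best described by the following property.

\begin{definition}\label{majorant}
A lower semicontinuous function $w\colon[0,T)\times\MM\to\R$ is a \emph{majorant} for \eqref{model} if:
\begin{enumerate}
\item[(i)] For all $t$ and $r$, the function $w(t,\cdot)$ is continuous on $\{|\mu|=r\}$.
\item[(ii)] If a test function $W$ satisfies \eqref{model} with ``$<$'' on a cylinder $[t_0,t_1]\times\MM_R$, and $W\le w$ on its parabolic boundary, then $W\le w$ on the cylinder.
\end{enumerate}
\end{definition}

Continuous supersolutions are majorants by Remark \ref{basic} b). A majorant remains a majorant if $F$ is decreased.

\begin{lemma}\label{feedback}
Let $F$ be normalized and $w\ge0$ a majorant. Let $0<h\le t<T$ and let $p\colon[0,h]\times E\to\Delta$ be smooth. Then the superprocess $X$ with motion $L^{p(s,x)}$ and $X_0=\mu$ satisfies
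\[
 w(t,\mu)\ge\E\bigg[w(t-h,X_h)+\int_0^h\big\la X_s,F(\cdot,X_s,p(s,\cdot))\big\ra\rd s\bigg].
\]
\end{lemma}

\begin{proof}
Let $g\in C_0(\MM)$ with $g\le w(t-h,\cdot)$. Take $W$ from Lemma \ref{approx} with the source $\la\nu,F(\cdot,\nu,p(s,\cdot))\ra$. The test function
\[
 (t-s,\nu)\mapsto W(s,\nu)-2\eta(h-s)-\eta(1+|\nu|)
\]
satisfies \eqref{model} with ``$<$''. It lies below $w$ at time $t-h$, and it is negative for large $|\nu|$. Hence it lies below $w$ at $(t,\mu)$. Let $\eta\to0$, and then let $g$ increase to $w(t-h,\cdot)$.
\end{proof}

Lemma \ref{feedback} concerns controls that depend on the position only. The envelope also allows individuals at the same position to be treated differently. We now show that this makes no difference.

\begin{proposition}\label{super}
Let $F$ be normalized, $w\ge0$ a majorant, and $g\in C_0(\MM)$ with $g\le w(0,\cdot)$. Then $\Env(t)g\le w(t,\cdot)$ for all $t\in(0,T)$.
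\end{proposition}

\begin{proof}
It suffices to show that $g\le w(t_0,\cdot)$ implies $\EE_hg\le w(t_0+h,\cdot)$. Take $W$ from Lemma \ref{approx} for $Z=E\times\Delta$ and the data $\hat g$ and $\RR$. Put
\[
 \Phi(t_0+s,\pi):=W(h-s,\pi)-2\eta s-\eta(1+|\pi|).
\]
Then $\Phi(t_0,\pi)\le w(t_0,\bar\pi)$ and
\begin{equation}\label{strict}
 \partial_t\Phi<\BB\Phi+\la\pi,L^q\Phi'\ra+\RR(\pi).
\end{equation}
We claim that $\Phi(t,\pi)\le w(t,\bar\pi)$ for all $t\in[t_0,t_0+h]$ and all $\pi$. The assertion then follows by letting $\eta\to0$.

If the claim fails, then $w-\Phi$ attains a negative minimum at some $(t,\pi)$ with $t>t_0$. If $\pi=0$, Lemma \ref{feedback} shows that $w(\cdot,0)$ is nondecreasing. Then $\partial_t\Phi(t,0)\ge0$, which contradicts \eqref{strict}. So let $\pi=\mu\otimes\ka\ne0$, and write $\Phi$ as in \eqref{test}.

\smallskip
\emph{Step 1: A feedback control.} Let $\pi_s=\mu_s\otimes\ka_s$ be the measure obtained by running the diffusion $L^q$ from $\pi$ for time $s$. For $s>0$, the measure $\mu_s$ has a smooth positive density, and $p_s(x):=\int q\,\ka_s(x,\mathrm dq)$ is smooth in $(s,x)$. Since $L^q$ is linear in $q$, the flow $(\mu_s)$ solves the Fokker-Planck equation of $L^{p_s(x)}$.

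For small $r>0$, use Definition \ref{majorant} (i) to choose $\ep\in(0,r^2]$ with $w(t,\mu_\ep)\le w(t,\mu)+r^2$. Let $X$ be the superprocess on $[0,r]$ with motion $L^{p_{\ep+s}(x)}$ and $X_0=\mu_\ep$. Its mean measure at time $s$ is $\mu_{\ep+s}$. By Lemma \ref{feedback} and the minimality of $(t,\pi)$,
\begin{equation}\label{dpp}
 \Phi(t,\pi)+r^2\ge\E\,\Phi(t-r,X_r\otimes\ka_{\ep+r})+\E\int_0^r\big\la X_s,F(\cdot,X_s,p_{\ep+s})\big\ra\rd s.
\end{equation}

\emph{Step 2: Expansion as $r\to0$.} By \eqref{moments}, $X_s\to\mu$ in probability, uniformly in $s\le r$, and $\E|X_s|^2$ stays bounded. As $F$ is uniformly continuous and concave in $p$, the last term in \eqref{dpp} equals
\[
 \int_0^r\la\mu_{\ep+s},F(\cdot,\mu,p_{\ep+s})\ra\rd s+o(r)\ge\int_0^r\la\pi_{\ep+s},F(\cdot,\mu,\cdot)\ra\rd s+o(r)=r\RR(\pi)+o(r).
\]
The first term on the right of \eqref{dpp} is $\E\,G(t-r,Y)$ with $Y:=\la X_r,\ka_{\ep+r}\phi(t-r,\cdot)\ra$. We have
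\[
 \E Y=\la\pi_{\ep+r},\phi(t-r,\cdot)\ra=\la\pi,\phi\ra+r\la\pi,L^q\phi-\partial_t\phi\ra+o(r),
\]
where $\phi$ is evaluated at time $t$. By \eqref{moments}, the covariance matrix of $Y$ is $\gamma r\Sigma_r$ with $\Sigma_r$ bounded, and $\E|Y-\E Y|^3=O(r^{3/2})$. Let $\Sigma_0$ be a limit point of $\Sigma_r$. Taylor's formula turns \eqref{dpp} into
\begin{equation}\label{almost}
 \partial_t\Phi\ge\tfrac\gamma2\tr(D^2G\,\Sigma_0)+\la\pi,L^q\Phi'\ra+\RR(\pi)\quad\text{at }(t,\pi).
\end{equation}

\emph{Step 3: The covariance.} Put $\Sigma:=\la\pi,\phi\otimes\phi\ra$ and $\Gamma:=\la\pi,(\phi-\ka\phi)\otimes(\phi-\ka\phi)\ra$. We show that
\begin{equation}\label{sandwich}
 \Sigma-\Gamma\le\Sigma_0\le\Sigma.
\end{equation}
Fix $\xi\in\R^n$, let $\varphi:=\xi\cdot\phi$, and put $v_s:=Q_{s,r}\ka_{\ep+r}\varphi(t-r,\cdot)$. By \eqref{moments}, $\xi\cdot\Sigma_r\xi$ is the average of $\la\mu_{\ep+s},v_s^2\ra$ over $s\in[0,r]$. Jensen's inequality gives
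\[
 \la\mu_{\ep+s},v_s^2\ra\le\la\pi_{\ep+r},\varphi(t-r,\cdot)^2\ra\to\xi\cdot\Sigma\xi.
\]
Next, let $\chi$ be Lipschitz continuous on $E$. The underlying diffusion moves by $O(\sqrt r)$ in the mean. Therefore,
\[
 \la\mu_{\ep+s},\chi v_s\ra=\la\pi_{\ep+r},\chi\varphi(t-r,\cdot)\ra+O(\sqrt r)\to\la\mu,\chi\,\ka\varphi\ra.
\]
From $v_s^2\ge2\chi v_s-\chi^2$ we obtain $\xi\cdot\Sigma_0\xi\ge\la\mu,2\chi\,\ka\varphi-\chi^2\ra$. The supremum of the right-hand side over $\chi$ is $\la\mu,(\ka\varphi)^2\ra=\xi\cdot(\Sigma-\Gamma)\xi$. This proves \eqref{sandwich}.

The measure $\pi$ maximizes $\Phi(t,\cdot)$ among all measures with marginal $\mu$. Perturbing it to $(1+s\,\xi\cdot(\phi-\ka\phi))\pi$ shows that $D^2G$ is negative semidefinite on the range of $\Gamma$. By \eqref{sandwich}, the matrix $\Sigma-\Sigma_0$ is positive semidefinite with range in that of $\Gamma$. Hence $\frac\gamma2\tr(D^2G\,\Sigma_0)\ge\frac\gamma2\tr(D^2G\,\Sigma)=\BB\Phi$, and \eqref{almost} contradicts \eqref{strict}.
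\end{proof}

\section{Subsolutions lie below the envelope}\label{sec:sub}

Let $J\in\N$ and $\tau_0\ge\tau_1\ge\dots\ge\tau_J>0$. We equip every individual with the marks
\[
 e_1,\dots,e_J\in\R^d,\qquad q_1,\dots,q_J\in\Delta,\qquad m_0,\dots,m_J\in\Delta.
\]
The mark $m_j$ is a moving average, on the time scale $\tau_j$, of the controls applied to the ancestors of the individual. The point $y_j:=x+e_j$ is the position of its $j$-th shadow, and $q_j$ is the type of this shadow. For a marked population $\pi$, we denote by $\pi^j$ and $\nu_j$ its images under the maps to $(y_j,q_j)$ and to $y_j$, respectively.

Let $\sigma_{i1},\dots,\sigma_{id}$ be the columns of $\sqrt{a_i}$, and put $r_{ji}:=q_{ji}/m_{ji}$. For $p\in\Delta$, we define
\begin{align*}
 \GG^p:={}&\sum_{i=1}^Kp_i\Big(b_i\cdot D_x+\sum_{j=1}^J(r_{ji}-1)\,b_i\cdot D_{e_j}\Big)+\sum_{j=0}^J\frac{p-m_j}{\tau_j}\cdot D_{m_j}\\
 &+\frac12\sum_{i=1}^Kp_i\sum_{l=1}^d\Big(\sigma_{il}\cdot D_x+\sum_{j=1}^J(\sqrt{r_{ji}}-1)\,\sigma_{il}\cdot D_{e_j}\Big)^2.
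\end{align*}
On functions of $x$, this operator acts as $L^p$. On functions of $(y_j,q_j)$, it acts as $\sum_ip_ir_{ji}L_i$. Since $|\sqrt{r_{ji}}-1|\le|r_{ji}-1|\le|q_j-m_j|/p_0$, there is a constant $C_1$, depending only on $p_0$ and the $(b_i,a_i)$, such that
\begin{equation}\label{cost}
 \GG^p|e_j|^2\le C_1\big(|e_j|^2+|q_j-m_j|^2\big).
\end{equation}

\begin{lemma}\label{markedcomp}
Let $u$ be upper semicontinuous and a subsolution of \eqref{model} in $\{|\mu|<R\}$. Let $\Psi$ be a marked test function such that, for some $\eta>0$,
\begin{equation}\label{markedsuper}
 \partial_t\Psi\ge\BB\Psi+\int\max_{p\in\Delta}\big\{\GG^p\Psi'+F(x,\bar\pi,p)\big\}\rd\pi+\eta
\end{equation}
on $[t_0,t_1]\times\{|\pi|\le R\}$. If $u(t,\bar\pi)\le\Psi(t,\pi)$ holds on the parabolic boundary, then it holds on the whole cylinder.
\end{lemma}

\begin{proof}
Assume the contrary, and apply Lemma \ref{lift} with $v=u$. By Lemma \ref{ident},
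\[
 L^p\psi_\de(x)\le\E_x[\GG^p\psi]+C\de\le\E_x[\GG^p\Psi']+C\de\,\E_x[1+|e|^2]\quad\text{for all }p\in\Delta,
\]
with $C$ independent of $\de$. The subsolution inequality for $\tilde\Psi$ and Lemma \ref{lift} (iii) therefore give
\[
 \partial_t\Psi\le\BB\Psi+\int\max_{p\in\Delta}\big\{\GG^p\Psi'+F(x,\bar\pi,p)\big\}\rd\pi+O(\de)\quad\text{at }(t,\pi).
\]
For small $\de$, this contradicts \eqref{markedsuper}.
\end{proof}

\begin{proposition}\label{sub}
Let $F$ be normalized and $0\le g\in C_0(\MM)$. Let $u$ be upper semicontinuous and a subsolution of \eqref{model} in $\{|\mu|<R\}$. Assume that $u(0,\cdot)\le g$ and that $u\le0$ on $\{|\mu|=R\}$. Then $u(t^*,\cdot)\le\Env(t^*)g$ on $\MM_R$ for all $t^*\in(0,T)$.
\end{proposition}

\begin{proof}
Fix $\eta\in(0,1)$. All measures below have mass at most $R$, and $\mu:=\bar\pi$. The letter $C$ denotes constants that depend only on $R$ and $T$.

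\smallskip
\emph{Step 1: The number of shadows.} By uniform continuity, there is $C_\eta\ge1$ such that
\begin{align}
 g(\mu)&\le g(\nu)+\eta+C_\eta\dd(\mu,\nu)^2,\label{ucg}\\
 F(x,\mu,m)&\le F(x+e,\nu,q)+\eta+C_\eta\big(|e|^2+\dd(\mu,\nu)^2+|q-m|^2\big).\label{ucF}
\end{align}
Note that $\dd(\mu,\nu_j)^2\le R\la\pi,|e_j|^2\ra$. Put
\[
 c(t):=C_\eta(1+R+R^2)\exp\big((C_1+1)t\big)\quad\text{and}\quad N:=2\big(C_1c(T)+C_\eta\big),
\]
and choose $J\ge N/\eta$.

We also fix a function $\tilde F(x,\mu,p)=\sum_i\Theta_i(\mu)\varphi_i(x,p)$ with $|\tilde F-F|\le\eta$ on $E\times\MM_R\times\Delta$. Here $(\Theta_i)$ is a sufficiently fine finite partition of unity on $\MM_R$ by nonnegative test functions, and the $\varphi_i$ are smooth and concave in $p$. They are obtained by mollifying the functions $F(\cdot,\mu_i,\cdot)$ for suitable $\mu_i$. Then
\[
 \mathfrak F_j(\pi):=\int\tilde F(x,\mu,m_j)\rd\pi
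\]
is a test function. Its derivative is the sum of $\tilde F(x,\mu,m_j)$ and a smooth function of $x$. Hence $\tau_j\GG^p\mathfrak F_j'=(p-m_j)\cdot D_p\tilde F(x,\mu,m_j)+O(\tau_j)$. If $\tau_j$ is small, concavity yields
\begin{equation}\label{reward}
 F(x,\mu,p)-\tau_j\GG^p\mathfrak F_j'\le F(x,\mu,m_j)+3\eta\quad\text{and}\quad\tau_j|\mathfrak F_j|+\tau_j|\BB\mathfrak F_j|\le\eta.
\end{equation}

\emph{Step 2: The time scales.} Let $\tau_0:=\eta/N$, and suppose that $\tau_{j-1}$ has been chosen. Pick $n_j\in\N$ such that $h_j:=t^*/n_j$ satisfies $Nh_j\le\eta\tau_{j-1}$. Put $\ep_j:=\eta/n_j$ and $V_{j,k}:=(\EE_{h_j})^kg\ge0$.

Let $0\le k<n_j$. Lemma \ref{approx} provides a test function $W=G(t,\la\cdot,\phi(t,\cdot)\ra)$ on $[kh_j,(k+1)h_j]\times\MM(E\times\Delta)$ which differs from $S(t-kh_j)V_{j,k}+k\ep_j$ by at most $\ep_j/4$ and satisfies
\[
 \partial_tW\ge\BB W+\la\cdot,L^qW'\ra+\RR-\eta.
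\]
We perturb it by setting $W_{j,k}(t,\pi):=G(t,\la\pi,\hat\phi(t,\cdot)\ra)$, where
\[
 \hat\phi:=\phi(t,y_j,q_j)-\tau_j\sum_{i=1}^Kq_{ji}\log(m_{ji})\,(L_i\phi)(t,y_j,q_j).
\]
Then, uniformly in $p\in\Delta$,
\[
 \GG^p\hat\phi=\sum_ip_i\frac{q_{ji}}{m_{ji}}L_i\phi-\sum_iq_{ji}\frac{p_i-m_{ji}}{m_{ji}}L_i\phi+O(\tau_j)=L^{q_j}\phi+O(\tau_j).
\]
Thus the control $p$ has disappeared from the leading term. The error depends on $\phi$, but not on any other $\tau_{j'}$. We can therefore choose $\tau_j\le\eta\tau_{j-1}/N$ so small that \eqref{reward} holds and that, for all $k<n_j$,
\begin{gather}
 \big|W_{j,k}(t,\pi)-S(t-kh_j)V_{j,k}(\pi^j)-k\ep_j\big|\le\ep_j/2,\label{Wclose}\\
 \BB W_{j,k}+\int\max_{p}\GG^pW_{j,k}'\rd\pi-\partial_tW_{j,k}\le-\RR(\pi^j)+2\eta.\label{Weq}
\end{gather}

\emph{Step 3: A supersolution.} Let $\zeta_j:=\tau_{j-1}|m_{j-1}|^2-2\tau_j\,m_{j-1}\cdot m_j$. Then $N|\zeta_j|\le3\eta$ and
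\[
 \GG^p\zeta_j=2m_{j-1}\cdot(m_j-m_{j-1})-2\frac{\tau_j}{\tau_{j-1}}\,m_j\cdot(p-m_{j-1}).
\]
Consequently,
\begin{equation}\label{tele}
 N\GG^p\zeta_j+N|m_j-m_{j-1}|^2\le N\big(|m_j|^2-|m_{j-1}|^2\big)+4\eta.
\end{equation}
For $t\in[kh_j,(k+1)h_j]$, we define
\begin{gather*}
 \chi_{j,k}:=c(t)|e_j|^2+N(t-kh_j)|q_j-m_{j-1}|^2+N\zeta_j,\\
 \Psi_{j,k}(t,\pi):=W_{j,k}(t,\pi)+\la\pi,\chi_{j,k}\ra-\tau_j\mathfrak F_j(\pi).
\end{gather*}
We have $c'-C_1c\ge C_\eta(1+R^2)$ and $Nh_j\,\big|\GG^p|q_j-m_{j-1}|^2\big|\le4\eta$. Moreover,
\[
 (C_1c+C_\eta)|q_j-m_j|^2\le N|q_j-m_{j-1}|^2+N|m_j-m_{j-1}|^2.
\]
Together with \eqref{cost} and \eqref{tele}, this gives
\begin{equation}\label{chieq}
 (\GG^p-\partial_t)\chi_{j,k}\le-C_\eta(1+R^2)|e_j|^2-C_\eta|q_j-m_j|^2+N\big(|m_j|^2-|m_{j-1}|^2\big)+8\eta.
\end{equation}
On the other hand, by \eqref{ucF},
\begin{equation}\label{Feq}
 \int F(x,\mu,m_j)\rd\pi\le\RR(\pi^j)+\eta R+C_\eta\big\la\pi,(1+R^2)|e_j|^2+|q_j-m_j|^2\big\ra.
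\end{equation}
Adding \eqref{reward}, \eqref{Weq}, \eqref{chieq} and \eqref{Feq}, we obtain
\begin{multline}\label{eachj}
 \BB\Psi_{j,k}+\int\max_p\big\{\GG^p\Psi_{j,k}'+F(x,\mu,p)\big\}\rd\pi-\partial_t\Psi_{j,k}\\
 \le N\big\la\pi,|m_j|^2-|m_{j-1}|^2\big\ra+C\eta.
\end{multline}

Let $0=s_0<\dots<s_M=t^*$ be the common refinement of the $J$ grids. On $[s_l,s_{l+1}]$, put
\[
 \Psi^l:=\frac1J\sum_{j=1}^J\Psi_{j,k(j,l)}+C_2\eta(1+t),
\]
where $k(j,l)$ is the index of the interval of the $j$-th grid that contains $[s_l,s_{l+1}]$. When we average \eqref{eachj} over $j$, the first terms on the right-hand side telescope, and they contribute at most $NR/J\le\eta R$. Hence the marked test function $\Psi^l$ satisfies \eqref{markedsuper}, provided that $C_2=C_2(R,T)$ is large enough.

\smallskip
\emph{Step 4: Conclusion.} By \eqref{Wclose}, $\Psi_{j,k}\ge-C\eta$. By \eqref{Wclose} and \eqref{ucg},
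\[
 \Psi_{j,0}(0,\pi)\ge g(\nu_j)+c(0)\la\pi,|e_j|^2\ra-C\eta\ge g(\mu)-C\eta.
\]
After enlarging $C_2$, we thus have $u\le\Psi^l$ for $|\pi|=R$, and $u\le\Psi^0$ for $t=0$.

We now show by induction that $u\le\Psi^l$ on $[s_l,s_{l+1}]\times\{|\pi|\le R\}$. By Lemma \ref{markedcomp}, it suffices to check this at time $s_l$ for $l\ge1$. Given $\pi$, let $\pi'$ be obtained from $\pi$ by resetting $q_j$ to $m_{j-1}$ for every $j$ whose grid contains $s_l$. If $s_l=kh_j$, then \eqref{Wclose} and the definition of $\EE_{h_j}$ give
\[
 W_{j,k-1}(s_l,\pi')\le V_{j,k}(\nu_j)+k\ep_j-\ep_j/2\le W_{j,k}(s_l,\pi).
\]
Moreover, $\la\pi',\chi_{j,k-1}\ra=\la\pi,\chi_{j,k}\ra$ at time $s_l$, because the terms containing $q_j$ vanish on both sides. No other term of $\Psi^{l-1}$ or $\Psi^l$ depends on $q_j$. Hence
\[
 u(s_l,\mu)\le\Psi^{l-1}(s_l,\pi')\le\Psi^l(s_l,\pi),
\]
which completes the induction.

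Finally, given $\mu\in\MM_R$, choose $\pi$ with marginal $\mu$ such that all $e_j$ are zero and all $q_j$ and $m_j$ are equal to one fixed point of $\Delta$. Then
\[
 u(t^*,\mu)\le\Psi^{M-1}(t^*,\pi)\le\frac1J\sum_{j=1}^JV_{j,n_j}(\mu)+C\eta\le\Env(t^*)g(\mu)+C\eta.
\]
As $\eta$ was arbitrary, the assertion follows.
\end{proof}

\section{Comparison and well-posedness}\label{sec:main}

We first combine the two previous sections. Here $F$ need not be normalized.

\begin{lemma}\label{modelcomp}
Let $u$ be a subsolution of \eqref{model} and $w$ a majorant. Assume that $u\le C(1+|\mu|)$, that $w\ge-C(1+|\mu|)$, and that $u(0,\cdot)\le w(0,\cdot)$. Then $u\le w$.
\end{lemma}

\begin{proof}
By Remark \ref{basic} c), we may assume that $w\ge0$, that $F\ge0$, and that $u\le0$ for $|\mu|\ge R$. Multiply $F$ by a continuous cut-off function of $|\mu|$ with values in $[0,1]$ that equals $1$ on $[0,R]$. Then $F$ is normalized, $w$ is still a majorant, and $u$ is still a subsolution in $\{|\mu|<R\}$. By Hahn's insertion theorem and another cut-off, there is $g\in C_0(\MM)$ with $u(0,\cdot)^+\le g\le w(0,\cdot)$. Propositions \ref{sub} and \ref{super} give $u(t,\cdot)\le\Env(t)g\le w(t,\cdot)$ on $\MM_R$. Outside $\MM_R$, we have $u\le0\le w$.
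\end{proof}

Next, we move the dependence of $b$ and $a$ on $(x,\mu)$ into the running reward. For $R>0$, let $\mathfrak p(\mu):=\min\{1,R/|\mu|\}\,\mu$. If $\pi\in\MM(E\times\R^d)$ has marginal $\mu$, and $\nu$ is its image under $(x,e)\mapsto x+e$, we call $\pi$ a \emph{coupling} of $\mu$ and $\nu$. In this case, by the Cauchy-Schwarz inequality,
\begin{equation}\label{dist}
 |\mu|\,\dd\big(\mathfrak p(\mu),\mathfrak p(\nu)\big)^2\le R^2\la\pi,|e|^2\ra.
\end{equation}
For $|\mu|=|\nu|$, let $\mathcal W(\mu,\nu)^2$ be the infimum of $\la\pi,|e|^2\ra$ over all couplings. This is the squared quadratic Wasserstein distance, and it is continuous on $\{|\mu|=|\nu|\}$. For a positive smooth function $c$, we define
\[
 w_c(t,\nu):=\min\big\{w(t,\mu)+c(t)\mathcal W(\mu,\nu)^2\,\big|\,|\mu|=|\nu|\big\}.
\]

\begin{lemma}\label{reduction}
Assume that $b$, $a$ and $f$ depend on $\mu$ only through $\mathfrak p(\mu)$. Let $w$ be a supersolution of \eqref{HJB} and $\eta>0$. There is $\beta>0$ such that, for $c(t):=c_0\exp(\beta t)$ and every sufficiently large $c_0$, one can find a model equation with the following properties:
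\begin{enumerate}
\item[(i)] Every subsolution of \eqref{HJB} is a subsolution of \eqref{model}.
\item[(ii)] The function $w_c(t,\nu)+\eta t|\nu|$ is a majorant for \eqref{model}.
\end{enumerate}
\end{lemma}

\begin{proof}
For a probability measure $\varrho$ on $A$, let $\theta(x,\mu,\varrho)$ and $f(x,\mu,\varrho)$ be the averages of $(b,a)(x,\mu,\cdot)$ and $f(x,\mu,\cdot)$ under $\varrho$. By (A1), all values of $\theta$ lie in a compact set of pairs with a positive definite second entry. We may thus choose vertices $(b_i,a_i)$ and a small $p_0$ such that each of these values is of the form $\theta(p):=\sum_ip_i(b_i,a_i)$ with $p\in\Delta$. For a constant $N$ to be fixed below, let
\[
 F(x,\mu,p):=\max_\varrho\big\{f(x,\mu,\varrho)-N|\theta(p)-\theta(x,\mu,\varrho)|^2\big\}.
\]
This function is bounded and continuous. It is concave in $p$, being a partial maximum of a jointly concave function. Taking Dirac measures for $\varrho$ shows (i).

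The function $w_c$ is lower semicontinuous and satisfies Definition \ref{majorant} (i), because $\mathcal W$ is continuous and the sets $\{|\mu|=r\}$ are compact. It remains to prove Definition \ref{majorant} (ii) for $w_c$ with $F-\eta$ in place of $F$. Let $W$ be a test function as in that definition, and assume that $W\le w_c$ fails somewhere on the cylinder. We apply Lemma \ref{lift} on $Z=E\times\R^d$ with
\[
 v:=-w\quad\text{and}\quad\Psi(t,\pi):=c(t)\la\pi,|e|^2\ra-W(t,\nu),
\]
where $\nu$ is the image of $\pi$ under $x+e$. The supersolution inequality for the test function $-\tilde\Psi$ gives
\begin{equation}\label{supineq}
 \partial_tW(t,\nu)\ge\BB W(t,\nu)+\beta c\,\la\pi,|e|^2\ra+\int I(x)\,\mu(\mathrm dx)-O(\de),
\end{equation}
where $I(x):=\sup_\alpha\{-L^{\mu,\alpha}\psi_\de(x)+f(x,\mu,\alpha)\}$.

We estimate $I(x)$ from below. Put $\chi:=W'(t,\nu;\cdot)$ and $\tilde c:=c(t)+\de/2$, so that $\psi=\tilde c|e|^2-\chi(x+e)$. Let
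\[
 H(y):=\max_{p\in\Delta}\big\{L^p\chi(y)+F(y,\nu,p)\big\}.
\]
Fix $x$, and write $\bar e:=\E_x[e]$, $V:=\E_x|e-\bar e|^2$ and $y:=x+\bar e$. Choose $p$ and $\varrho$ that attain the maxima in $H(y)$ and $F(y,\nu,p)$. Write $\theta(p)=(\hat b,\hat\sigma^2)$ and $\theta(x,\mu,\varrho)=(\check b,\check\sigma^2)$ with positive definite $\hat\sigma$ and $\check\sigma$.

We use \eqref{id1} with $(\xi,\zeta)=(\check b,\hat b-\check b)$, and with $(\xi,\zeta)=(\check\sigma_l,\hat\sigma_l-\check\sigma_l)$ for the columns $l=1,\dots,d$. Denoting the latter derivatives by $\partial_l$, we get
\begin{multline}\label{Ix}
 I(x)\ge\E_x[L^p\chi(x+e)]+f(x,\mu,\varrho)-\tilde c\big(2\bar e\cdot(\hat b-\check b)+|\hat\sigma-\check\sigma|^2\big)\\
 +\frac1{2\de}\sum_l\Var_x(\partial_l\psi).
\end{multline}
Here $\partial_l\psi=\hat\sigma_l\cdot D_e\psi-2\tilde c\,\check\sigma_l\cdot e$, and $\E_x|D_e\psi|^2=O(\de)$ by Lemma \ref{ident}. As $\check\sigma^2\ge\lambda I$, the last term in \eqref{Ix} is at least $(\lambda c_0^2V/\de-C)^+$, with $C$ independent of $\de$ and $x$.

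Let $\mathcal D:=|\bar e|^2+\dd(\mathfrak p(\mu),\mathfrak p(\nu))^2$. The square root is Lipschitz continuous on compact sets of positive definite matrices. Hence, by (A2), there is a constant $C_3$, independent of $c$ and $N$, such that for small $\de$
\[
 \tilde c\big(2\bar e\cdot(\hat b-\check b)+|\hat\sigma-\check\sigma|^2\big)\le C_3c\,\big(|\theta(p)-\theta(y,\nu,\varrho)|^2+\mathcal D\big).
\]
By uniform continuity, $f(x,\mu,\varrho)\ge f(y,\nu,\varrho)-\eta-c_0\mathcal D$ if $c_0$ is large. We now fix $\beta:=(C_3+1)(1+R^2)$ and $N:=C_3c(T)$. Then
\[
 I(x)\ge\E_x[L^p\chi(x+e)]+F(y,\nu,p)-\eta-(C_3+1)c\,\mathcal D+(\lambda c_0^2V/\de-C)^+.
\]
The pairs $(t,\nu)$ range over a compact set. Therefore $L^p\chi$ and $H$ have a common modulus of continuity, and
\[
 \E_x[L^p\chi(x+e)]+F(y,\nu,p)\ge\E_x[H(x+e)]-\omega(V)
\]
for a bounded modulus $\omega$ that is independent of $\de$. The supremum over $V\ge0$ of $\omega(V)-(\lambda c_0^2V/\de-C)^+$ tends to zero as $\de\to0$. Integrating in $x$ and using \eqref{dist}, we arrive at
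\[
 \int I\rd\mu\ge\la\nu,H-\eta\ra-\beta c\,\la\pi,|e|^2\ra-o(1).
\]
Thus \eqref{supineq} becomes $\partial_tW\ge\BB W+\la\nu,H-\eta\ra-o(1)$ at $(t,\nu)$. For small $\de$, this contradicts the strict inequality that $W$ satisfies on the compact cylinder.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{main}
Assume {\rm(A1)} and {\rm(A2)}. Let $u$ be a subsolution and $w$ a supersolution of \eqref{HJB} such that $u\le C(1+|\mu|)$ and $w\ge-C(1+|\mu|)$ for some $C>0$. If $u(0,\cdot)\le w(0,\cdot)$, then $u\le w$ on $[0,T)\times\MM$.
\end{theorem}

\begin{proof}
We may assume that $|f|\le C$. By Remark \ref{basic} c), it suffices to compare $w$ with the subsolution $u_\ep:=u-\ep\exp(\gamma t)(1+|\mu|^2)$ for $\ep>0$. Let
\[
 \ell^\pm(t,\mu):=\pm(C'+Ct|\mu|)-C(T+2)|\mu|,
\]
where $C'\ge C$ is so large that $u_\ep(0,\cdot)\le\ell^+(0,\cdot)$. Then $\ell^-$ is a subsolution and $\ell^+$ is a supersolution for any coefficients with $|f|\le C$. The subsolution $\tilde u:=\max\{u_\ep,\ell^-\}$ and the supersolution $\tilde w:=\min\{w,\ell^+\}$ are ordered at time zero, and it is enough to show that $\tilde u\le\tilde w$.

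There is $R>1$ such that $\tilde u=\ell^-$ and $\tilde w=\ell^+$ for $|\mu|\ge R-1$. Hence $\tilde u$ remains a subsolution and $\tilde w$ remains a supersolution when $\mu$ is replaced by $\mathfrak p(\mu)$ in $b$, $a$ and $f$.

Let $\eta>0$ and apply Lemma \ref{reduction} to $\tilde w$. For large $c_0$, we have $\tilde u(0,\cdot)\le\tilde w_c(0,\cdot)+\eta$. On $\MM_R$, this follows from compactness and semicontinuity, and outside $\MM_R$ we have $\tilde w_c=\ell^+$. Lemma \ref{modelcomp} now gives
\[
 \tilde u\le\tilde w_c+\eta(1+t|\mu|)\le\tilde w+\eta(1+t|\mu|).
\]
It remains to let $\eta\to0$.
\end{proof}

We say that a function has \emph{linear growth} if its absolute value is at most $C(1+|\mu|)$ for some constant $C$.

\begin{theorem}\label{exist}
Assume {\rm(A1)} and {\rm(A2)}, and let $g\colon\MM\to\R$ be continuous with linear growth. Then \eqref{HJB} has a unique viscosity solution $u\in C([0,T)\times\MM)$ with linear growth and $u(0,\cdot)=g$.
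\end{theorem}

\begin{proof}
Uniqueness follows from Theorem \ref{main}. For existence, we use Perron's method in the form of Ishii \cite{Is}. Given $\mu_0\in\MM$ and $\eta>0$, there are $n$ and $C$ such that
\[
 |g(\mu)-g(\mu_0)|\le\eta+\Theta(\mu),\qquad\Theta(\mu):=C\Big(1+\sum_{i\le n}\la\mu-\mu_0,\phi_i\ra^2\Big)^{1/2}-C,
\]
with $\phi_i$ as in Remark \ref{basic} b). For large $C'$, the functions $g(\mu_0)\pm(\eta+\Theta+C't|\mu|)$ are a supersolution and a subsolution, respectively.

Let $u$ be the supremum of all subsolutions that are bounded above by a multiple of $1+|\mu|$ and by $g$ at time zero. By Theorem \ref{main}, $u$ lies between the above barriers. So it has linear growth, and both semicontinuous envelopes $u^*$ and $u_*$ equal $g$ at time zero. By Remark \ref{basic} b), $u^*$ is a subsolution, and thus $u=u^*$.

Suppose that $u_*-\Phi$ has the local minimum $0$ at $(t,\mu)$ with $t>0$, and that $\Phi$ satisfies \eqref{HJB} there with ``$<$''. For large $n$ and small $\ep$, the function $\tilde\Phi:=\Phi+\ep(\frac1{2n}-\Xi_n)$ is a classical subsolution on $U_n$. It lies below $u$ on the part of $U_n$ where $\Xi_n>\frac1{2n}$. Replacing $u$ by $\max\{u,\tilde\Phi\}$ on $U_n$ gives an admissible subsolution that exceeds $u$ at some point, which is impossible. Hence $u_*$ is a supersolution, and Theorem \ref{main} yields $u\le u_*$.
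\end{proof}

For model equations, the solution is the envelope itself.

\begin{corollary}\label{repr}
Let $F$ be normalized and $0\le g\in C_0(\MM)$. Then the solution of \eqref{model} with initial value $g$ is given by $u(t,\cdot)=\Env(t)g$ for $t\in(0,T)$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, $u\ge0$. As $u$ is a majorant, Proposition \ref{super} gives $u(t,\cdot)\ge\Env(t)g$. For the converse, apply Proposition \ref{sub} to $u-\ep\exp(\gamma t)(1+|\mu|^2)$ with large $R$, and let $\ep\to0$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[Super-Brownian motion with uncertain volatility]
Let $d=1$ and $0<\underline a<\overline a$. The equation
\[
 \partial_tu=\BB u+\frac12\int\Big(\overline a\,(\partial_{xx}u')^+-\underline a\,(\partial_{xx}u')^-\Big)\rd\mu
\]
describes the largest expected payoff when the variance of each individual is only known to lie in $[\underline a,\overline a]$. It is a model equation with $K=2$ and $F=0$. Indeed, for small $p_0$, one can choose $0<a_1<a_2$ such that $\{p_1a_1+p_2a_2\mid p\in\Delta\}=[\underline a,\overline a]$. By Theorem \ref{exist}, the Cauchy problem is well-posed. By Corollary \ref{repr}, the solution for $0\le g\in C_0(\MM)$ is the envelope of the multi-type super-Brownian motions with variances in $[\underline a,\overline a]$.
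\end{example}

\begin{example}[Density-dependent dispersal]
Let $\varphi\colon E\to\R^k$ be Lipschitz continuous, and let
\[
 b(x,\mu,\alpha):=b_0\big(x,(\varphi*\mu)(x),\alpha\big)\quad\text{and}\quad a(x,\mu,\alpha):=a_0\big(x,(\varphi*\mu)(x),\alpha\big).
\]
Assume that $b_0$ and $a_0\ge\lambda I$ are bounded, continuous, and Lipschitz continuous in their first two arguments, uniformly in $\alpha$. The map $(x,\mu)\mapsto(\varphi*\mu)(x)$ is Lipschitz continuous on $E\times\MM_R$ for every $R$, so (A2) holds. Theorems \ref{main} and \ref{exist} therefore apply for every bounded continuous running reward $f$. If $A$ consists of a single point, they give the well-posedness of the backward Kolmogorov equation for an interacting superprocess of the type considered in \cite{Pe92}.
\end{example}

\end{document}
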